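\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\tW}{\widetilde W}
\newcommand{\um}{\underline m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bes}{\widetilde L^2_v(B^{1/2}_{2,1})}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[Non-cutoff Kac equation with rough non-decaying data]
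{Global solutions of the inhomogeneous non-cutoff\\ Kac equation with rough non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Maxwellian is stable for all time for the spatially inhomogeneous non-cutoff Kac equation on the real line, under perturbations with no regularity and no decay in the position variable. The initial fluctuation only has to be small in the largest subspace of $L^\infty_xL^2_v$ on which free transport stays bounded. This space contains the critical Besov space, as well as periodic and step data. The solution is unique in a local energy class, satisfies Gelfand-Shilov and Gevrey estimates uniformly in time, and approaches a local Maxwellian. Its spatial derivative decays at the optimal rate $t^{-1/2}$. In particular, the theorem of Cao, Li, Xu and Xu \cite{CLXX} holds on an infinite time interval. We also show that the space cannot be enlarged to $L^\infty_xL^2_v$, and that smallness cannot be dropped in this class.
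\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the Kac equation
\[
\partial_tf+v\partial_xf=K(f,f),\qquad f|_{t=0}=f_0,
\]
for a density $f(t,x,v)$ with $t\ge0$ and $(x,v)\in\R^2$. The collision operator is
\[
K(f,g)(v)=\mathrm{p.v.}\int_{|\theta|\le\frac\pi4}\beta(\theta)\int_\R\big(f(v_*')g(v')-f(v_*)g(v)\big)\,dv_*\,d\theta,
\]
where $v'=v\cos\theta-v_*\sin\theta$ and $v_*'=v\sin\theta+v_*\cos\theta$. As in \cite{LMPX2,CLXX}, the cross section is
\[
\beta(\theta)=\frac{|\cos\frac\theta2|}{|\sin\frac\theta2|^{1+2s}}\approx|\theta|^{-1-2s},\qquad 0<s<1 .
\]
Let $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$ and $f=\mu+\sqrt\mu\,g$. The fluctuation $g$ solves
\begin{equation}\label{eq}
\partial_tg+v\partial_xg+\cK g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
with
\[
\Gamma(f,g)=\mu^{-1/2}K(\sqrt\mu f,\sqrt\mu g),\qquad \cK g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).
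\]
Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX1} showed that $\cK$ is diagonal in the Hermite basis $(e_n)_{n\ge0}$ and has kernel $\mathrm{Span}\{e_0,e_2\}$. Off this kernel it is comparable to $\cH^s$, where $\cH=-\partial_v^2+v^2/4$. The facts we need are collected in the Appendix.

The same authors \cite{LMPX2} solved \eqref{eq} on $[0,T]$ for small data in $H^1_xL^2_v$. They obtained Gevrey regularity in $x$ and Gelfand-Shilov regularity in $v$, both of index $1+\frac1{2s}$. Cao, Li, Xu and Xu \cite{CLXX} lowered the velocity index to $\frac{3s+1}{2s(s+1)}$ and allowed data in the critical Besov space, with norm
\[
\|u\|_{\Bes}=\sum_{p\ge-1}2^{p/2}\|\Delta_pu\|_{L^2_{x,v}} .
\]
Here $\Delta_p$ are the Littlewood-Paley blocks in $x$. In $\widetilde L^r_T\Bes$ the $L^r(0,T)$ norm is taken inside the sum. In both papers $T$ is finite and the admissible size of the datum depends on $T$. More recently, Cai, Cao and Xu \cite{CCX} stated the index $\max\{1,\frac1{2s}\}$ in both variables, for small data in $H^r_xL^2_v$ with $r>\frac12$ and angles up to $\frac\pi2$. Although their solution is called global, its existence is taken from \cite{LMPX2,CLXX}, and the constants in their estimates depend on $T$.

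For the non-cutoff Boltzmann equation, solutions of low regularity near equilibrium are known in the Wiener algebra \cite{DLSS} and in weighted $L^\infty$ spaces on the torus \cite{AMSY,SS}; see also the scaling-critical theory in \cite{CNY}. On the line there is no spectral gap, and a perturbation that does not vanish at infinity need not decay in time at all.

We remove three restrictions from the theorem of \cite{CLXX}: the finite time interval, the regularity of the datum in $x$, and its decay in $x$. Let $\cE$ be the space with norm
\[
\|u\|_{\cE}=\sup_{b\in\R}\ \operatorname*{ess\,sup}_{y\in\R}\Big(\int_\R|u(y+bv,v)|^2dv\Big)^{1/2}
=\sup_{t\in\R}\|e^{-tv\partial_x}u\|_{L^\infty_xL^2_v}.
\]
For $r>\frac12$ we have the continuous embeddings
\[
H^r_xL^2_v\subset\Bes\subset L^2_vL^\infty_x\subset\cE\subset L^\infty_xL^2_v .
\]
For instance, $a(x)h(v)\in\cE$ for all $a\in L^\infty$ and $h\in L^2$. Our regularity indices are
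\begin{equation}\label{indices}
\sigma=\begin{cases}\frac1{2s},&s<\frac12,\\ \text{any fixed number in }(1,2],&s=\frac12,\\ 1,&s>\frac12,\end{cases}
\qquad\qquad \nu=\frac{1+\sigma}{1+2s}.
\end{equation}
We write $\mu_f=\rho(2\pi\Theta)^{-1/2}e^{-v^2/(2\Theta)}$ for the local Maxwellian with $\rho=\int f\,dv$ and $\rho\Theta=\int v^2f\,dv$.

\begin{theorem}[{\bf Main Theorem}]\label{Main}
Let $0<s<1$. There exist $\eps_0,\eps_1,C>0$, depending only on $s$ and $\sigma$, with $C\eps_0\le\eps_1$, such that the following holds. If $\|g_0\|_\cE\le\eps_0$, then \eqref{eq} has a weak solution $g$ on $[0,\infty)$, smooth for $t>0$, with
\begin{equation}\label{stab}
\sup_{t\ge0}\|g(t)\|_\cE\le C\|g_0\|_\cE .
\end{equation}
For all $t>0$ and $k,l,q\ge0$, with $\tilde t=\min\{t,1\}$,
\begin{equation}\label{smooth}
\|v^k\partial_v^l\partial_x^qg(t)\|_{L^\infty_xL^2_v}\le
\frac{C^{k+l+q+1}}{\tilde t^{\,\frac{k+l}{2s}+\frac{2s+1}{2s}q}}\,(k!)^\nu(l!)^\nu(q!)^\sigma\|g_0\|_\cE .
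\end{equation}
For all $t\ge1$,
\begin{equation}\label{decay}
\|\partial_xg(t)\|_{L^\infty_xL^2_v}+\|\mu^{-1/2}(f-\mu_f)(t)\|_{L^\infty_xL^2_v}\le Ct^{-1/2}\|g_0\|_\cE .
\end{equation}
If $f_0\ge0$, then $f\ge0$. Finally, $g$ is the only weak solution with $\|g\|_{L^\infty_{t,x}L^2_v}\le\eps_1$ whose time translates $g(j+\cdot)$, $j=0,1,\dots$, belong to the local energy space $X_0$ of Definition \ref{spaces}.
\end{theorem}

For decaying data, the estimates also hold in the norms used in \cite{CLXX}.

\begin{corollary}\label{Besov}
If in addition $g_0\in L^2_{x,v}$, then \eqref{smooth} holds with both norms replaced by the $L^2_{x,v}$ norm, and $\|g(t)\|_{L^\infty_xL^2_v}\le Ct^{-1/4}\|g_0\|_{L^2_{x,v}}$ for $t\ge1$.

There is $\eps_2>0$ such that, if $\|g_0\|_{\Bes}\le\eps_2$, then for every $T>0$
\[
\|g\|_{\widetilde L^\infty_T\Bes}+(1+T)^{-1/2}\|\cH^{s/2}g\|_{\widetilde L^2_T\Bes}\le C\|g_0\|_{\Bes},
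\]
and \eqref{smooth} holds with both norms replaced by that of $\Bes$ and an extra factor $\tilde t^{\,-\frac{2s+1}{4s}}$ on the right. Neither $\eps_2$ nor $C$ depends on $T$.
\end{corollary}

The next statement shows that three features of Theorem \ref{Main} cannot be improved.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(1)] Let $g_0=g_\pm(v)$ for $\pm x>0$, where $g_\pm$ are small in $L^2_v$ and $g_+-g_-$ is not orthogonal to $\mathrm{Ker}\,\cK$. Then there is $c>0$ such that $\|\partial_xg(t)\|_{L^\infty_xL^2_v}\ge ct^{-1/2}$ for all $t>0$.
\item[(2)] There are nonnegative Schwartz data with $\|g_0\|_\cE\le\eps_0$ and $\|g_0\|_{L^\infty_xL^2_v}$ arbitrarily small, whose solutions satisfy $\|g(t_1)\|_{L^\infty_xL^2_v}\ge\eps_0/4$ at some time $t_1\le1$.
\item[(3)] Let $f_0=\mu(v-u)$ with $u$ large. Then $g_0\in\cE$, but \eqref{eq} has no $x$-independent weak solution in $L^\infty(0,1;L^2_v)$.
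\end{itemize}
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(1)] The indices \eqref{indices} are no larger than those of \cite{CLXX}, and the singularity at $t=0$ is weaker. For $s<\frac12$ they agree with those of \cite{CCX}. For $s>\frac12$ the spatial index is the same as in \cite{CCX}, and $\nu=\frac2{1+2s}<1$. At $s=\frac12$ our argument does not reach the value $\sigma=1$ stated in \cite{CCX}. We make no claim about the optimality of the indices.
\item[(2)] By Proposition \ref{sharp}(3), existence and uniqueness on $[0,1]$ in a translation invariant subclass of $L^\infty_{t,x}L^2_v$ cannot both hold for all nonnegative data with $g_0\in\cE$. The obstruction comes from the weight $\mu^{-1/2}$. We do not settle global regularity of $f$ for large data in spaces with weaker weights.
\end{itemize}
\end{remark}

The proof has two parts. For $t\le1$ we use energy estimates on strips of phase space that move with free transport and have width at least $t^{1+\frac1{2s}}$. This is a kinetic version of the local norms of Koch-Tataru \cite{KT} and Koch-Lamm \cite{KL}. Derivatives are estimated with time-dependent vector fields, as done for the Boltzmann equation by Chen-Li-Xu \cite{CLX} and Li-Liu-Wang \cite{LLW}. We replace $\partial_v$ in their fields by the creation operator, for which the Kac operator has an exact Leibniz rule.

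For $t\ge1$ we use the absence of momentum conservation, which makes the large scale behavior purely diffusive (compare \cite{GL}). The usual energy identity contains a multiple of $(g,e_2)^2(g,e_4)$, which the dissipation does not control. We avoid this term with an energy that contains only four Hermite modes of $g$, together with all of $\partial_xg$. It includes a cross term of Kawashima type \cite{Ka} and is localized at scale $\sqrt t$, as in work on extended dissipative systems \cite{GS}.

Section \ref{S2} contains the estimates for the collision operator. Section \ref{S3} gives local existence and smoothing, and Section \ref{S4} the long time analysis. Proposition \ref{sharp} is proved in Section \ref{S5}.

\section{Analysis of the Kac collision operator on strips}\label{S2}

All functions are real valued. Unless stated otherwise, constants depend only on $s$ and $\sigma$. We set
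\[
|u|_r=\|\cH^{r/2}u\|_{L^2_v},\qquad \|u\|_r=\big\||u|_r\big\|_{L^2_x},\qquad\|u\|=\|u\|_0,\qquad\|u\|_{\infty,r}=\big\||u|_r\big\|_{L^\infty_x},
\]
\[
\gamma=\frac1{2s},\qquad\cT=\partial_t+v\partial_x,\qquad D=t^{1+\gamma}\partial_x .
\]
Since $|u(v)|\le C\langle v\rangle^{-1}|u|_2$, we have
\begin{equation}\label{Eemb}
\|u\|_\cE\le C\|u\|_{\infty,2}.
\end{equation}

\subsection{Function spaces}
Fix $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.

\begin{definition}\label{spaces}
A \emph{window} of horizon $T\in(0,1]$ and width $\ell$ is a function
\[
W(t,x,v)=\psi\Big(\frac{x-y-(b+t)v}{\ell}\Big),\quad0\le t\le T,\qquad\text{where } y,b\in\R,\quad\ell\ge(T+|b|)T^\gamma .
\]
We write $\Lambda=T^{-\gamma}$, and $\tW$ for the window with $4\ell$ in place of $\ell$. For real $n\ge0$ and functions on $(0,1)\times\R^2$, let
\begin{gather*}
\|h\|_{(n)}^2=\int_0^T\Big(\|h\|_s^2+\Big(\frac1T+\frac nt\Big)\|h\|^2\Big)dt,\qquad
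\|u\|_{X_n}=\sup_W\ell^{-1/2}\Big(\sup_{t\le T}\|Wu\|+\|Wu\|_{(n)}\Big),\\
\|u\|_{X_n^1}=\|u\|_{X_n}+\|Du\|_{X_n},\qquad
\|S\|_{Y_n}=\sup_W\ell^{-1/2}\sup_{\|h\|_{(n)}\le1}\Big|\int_0^T(S,Wh)_{L^2_{x,v}}dt\Big|.
\end{gather*}
The suprema run over all windows of all horizons. For $u=u(x,v)$, let
\[
[u]_T^2=\sup\Big\{\frac1\ell\iint_{|x-y-bv|\le\ell}u^2\,dx\,dv:\ y,b\in\R,\ \ell\ge(T+|b|)T^\gamma\Big\}\le2\|u\|_\cE^2 .
\]
\end{definition}

The $X_n$ norm increases with $n$ and the $Y_n$ norm decreases. Every window satisfies
\[
\cT W=0,\qquad|\partial_vW|\le C\Lambda\tW,\qquad|DW|\le C\tW,\qquad\Lambda^{2s}=1/T .
\]
For $t\le T$, $|\theta|\le\frac\pi4$ and $v_*\in\R$,
\begin{equation}\label{strips}
[u]_T\approx\sup_{W\text{ of horizon }T}\ell^{-1/2}\|W(t)u\|,\qquad
\iint\tW(t,x,v)^2u(x,v')^2\,dx\,dv\le C\ell\,[u]_T^2 .
\end{equation}
The first relation holds because a change of $b$ by at most $T$ is compensated by doubling $\ell$. For the second, in the variables $(x,v')$ the support of $\tW(t)$ lies in a strip of slope $(b+t)/\cos\theta$ and half-width $8\ell$. Next,
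\begin{equation}\label{mult}
|Wu|_s\le C(|u|_s+\Lambda^s|u|_0),\qquad\|Wu\|_s\le C\ell^{1/2}\Lambda^s\|u\|_{\infty,3}.
\end{equation}
Both bounds are immediate when $s$ is replaced by $0$ or $1$, using \eqref{Eemb}, and they follow by interpolation. In particular $\|u\|_{X_0}\le C\sup_t\|u\|_{\infty,3}$. Finally, vertical strips and the Sobolev inequality give, for intervals $I$ of length $t^{1+\gamma}$,
\begin{equation}\label{sob}
\int_I|u(t,x)|_0^2\,dx\le C|I|\,\|u\|_{X_0}^2,\qquad\|u(t)\|_{\infty,0}\le C\|u\|_{X_0^1}.
\end{equation}

\subsection{Coercivity and trilinear estimates}
For $\phi\in C^2([-\frac\pi4,\frac\pi4])$ define
\[
B_\theta(f,g)=\int_\R e_0(v_*)f(v_*')g(v')\,dv_*,\qquad
\Gamma_\phi=\mathrm{p.v.}\int\beta(\theta)\big(\phi(\theta)B_\theta-\phi(0)B_0\big)d\theta,
\]
so that $\Gamma_1=\Gamma$. We put $|\phi|_{[n]}=\sum_{i=0}^2(1+n)^{-i/2}\|\phi^{(i)}\|_{L^\infty}$. For integers $k\ge0$ let
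\[
\cK^{(k)}=\cK_1^{(k)}+\cK_2^{(k)},\qquad\cK_1^{(k)}u=-\Gamma_{\cos^k}(e_0,u),\qquad\cK_2^{(k)}u=-\Gamma_{\sin^k}(u,e_0).
\]
Thus $\cK^{(0)}=\cK$.

\begin{lemma}\label{coer}
Let $W$ be a window and $t\le T$, and suppose that $[u]_T+\|\tW u\|_s<\infty$. Then, uniformly in $k$,
\[
(\cK^{(k)}u,W^2u)_{L^2_{x,v}}\ge c\|Wu\|_s^2-C\ell\,T^{-1}[u]_T^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Bkl}, both parts of $\cK^{(k)}$ are diagonal in the Hermite basis. The eigenvalue of $\cK_2^{(k)}$ on $e_n$ is at most $C2^{-n/2}$ in absolute value. Integrating first in $x$, with $v$ fixed, gives $\|W(u,e_n)_{L^2_v}e_n\|^2\le C\ell[u]_T^2$. Hence $\|W\cK_2^{(k)}u\|^2\le C\ell[u]_T^2$.

The eigenvalue of $\cK_1^{(k)}$ on $e_n$ is $\int\beta(1-\cos^{n+k}\theta)\,d\theta\ge cn^s$. It remains to compare $(\cK_1^{(k)}u,W^2u)$ with $(\cK_1^{(k)}(Wu),Wu)$. By the symmetry $(v,v_*,\theta)\mapsto(v',v_*',-\theta)$, their difference is
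\[
-\frac12\int\beta\cos^k\theta\;e_0(v_*)e_0(v_*')\,u(v)u(v')\big(W(v)-W(v')\big)^2\,d\theta\,dv_*\,dv\,dx .
\]
Since $v-v'=\tan\frac\theta2\,(v_*+v_*')$, we have
\[
e_0(v_*)e_0(v_*')\big(W(v)-W(v')\big)^2\le C\min\{1,\Lambda^2\theta^2\}\sqrt{e_0(v_*)e_0(v_*')}\,\big(\tW(v)^2+\tW(v')^2\big).
\]
By the same symmetry it suffices to treat the term with $\tW(v)^2$. We use $2|u(v)u(v')|\le u(v)^2+u(v')^2$, then \eqref{strips}, and finally $\int\beta\min\{1,\Lambda^2\theta^2\}\,d\theta\le C/T$.
\end{proof}

\begin{lemma}\label{tri0}
For $n\ge0$ and functions $f,g,h$ of $v$,
\[
|(\Gamma_\phi(f,g),h)_{L^2_v}|\le C|\phi|_{[n]}|f|_0\big(|g|_s+\sqrt n|g|_0\big)\big(|h|_s+\sqrt n|h|_0\big).
\]
\end{lemma}

\begin{proof}
Since $\beta$ is even,
\[
\Gamma_\phi=\phi(0)\Gamma+\phi'(0)\int\beta\,\theta\,(B_\theta-B_0)\,d\theta+\int\beta\big(\phi-\phi(0)-\theta\phi'(0)\big)B_\theta\,d\theta .
\]
The first term is bounded by \eqref{LMPX}, and the last by $|B_\theta(f,g)|_0\le|f|_0|g|_0$. For the middle term we move the rotation onto $h(v)e_0(v_*)$. The squared $L^2(\R^2)$ distance between this function and its rotation is
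\[
2|h|_0^2-2(B_\theta(e_0,h),h)=2\sum_j(1-\cos^j\theta)(h,e_j)^2\le C|\theta|^{2s}|h|_s^2 .
\]
As $\int\beta|\theta|^{1+s}d\theta<\infty$, the middle term contributes at most $C|\phi'(0)||f|_0|g|_0|h|_s$.
\end{proof}

We now localize this estimate to windows.

\begin{lemma}\label{tri}
For every $n\ge0$,
\[
\|\Gamma_\phi(f,g)\|_{Y_n}\le C|\phi|_{[n]}\min\Big\{\sup_t\|f\|_{\infty,0}\,\|g\|_{X_n},\ \|f\|_{X_0}\|g\|_{X_n^1}\Big\}.
\]
\end{lemma}

\begin{proof}
Assume $|\phi|_{[n]}=1$. Fix a window and write $g=\tW g+g^\sharp$. Where $W\ne0$ we have $g^\sharp=0$, so only the gain term of $\Gamma_\phi(f,g^\sharp)$ remains. Moreover $W(v)g^\sharp(v')\ne0$ forces $|v-v'|\ge2/\Lambda$. Since $|v-v'|\le|\theta v_*|+\theta^2|v|$, the integration is restricted to
\[
\Omega_v=\{(\theta,v_*):\ \Lambda|\theta v_*|\ge1\ \text{ or }\ \Lambda\theta^2|v|\ge1\}.
\]
Let $\beta_\Lambda=\min\{|\theta|^{-1},\Lambda\}^{1+2s}$, so that $\int\beta_\Lambda\,d\theta\le C/T$. We claim that
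\begin{equation}\label{far}
\iint_{\Omega_v}\frac{\beta^2}{\beta_\Lambda}\,e_0(v_*)f(v_*')^2\,dv_*\,d\theta\le C(\Lambda^{2s}+|v|^{2s})|f|_0^2 .
\end{equation}
For fixed $\theta$ we have $\int f(v_*')^2dv_*\le\sqrt2|f|_0^2$. We distinguish three regions.
\begin{itemize}
\item If $|\theta|\ge1/\Lambda$, then $\beta^2/\beta_\Lambda\le C\beta$, which gives $C\Lambda^{2s}|f|_0^2$.
\item If $|\theta|<1/\Lambda$ and $\Lambda|\theta v_*|\ge1$, then $e_0(v_*)\le C|\Lambda\theta|^6$, which gives the same bound.
\item If $|\theta|<1/\Lambda$ and $\Lambda\theta^2|v|\ge1$, then $\beta^2/\beta_\Lambda\le C(\Lambda\theta^2)^{-1-2s}\le C|v|^{1+2s}$. With $w=v_*'$,
\[
\iint e_0(v_*)f(v_*')^2dv_*\,d\theta\le\sqrt2\int f(w)^2\int e_0(w-v\sin\theta)\,d\theta\,dw\le\frac C{|v|}|f|_0^2 .
\]
\end{itemize}
This proves \eqref{far}. Define
\[
Q(t,x)=|\tW g|_s^2+n|\tW g|_0^2+\iiint\beta_\Lambda\,e_0(v_*)\tW(v)^2g(v')^2\,d\theta\,dv_*\,dv .
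\]
We apply Lemma \ref{tri0} and \eqref{mult} to the part $\tW g$. To the part $g^\sharp$ we apply the Cauchy-Schwarz inequality in $(\theta,v_*)$ and \eqref{far}. At each $(t,x)$ this yields
\[
|(\Gamma_\phi(f,g),Wh)_{L^2_v}|\le C|f|_0\,Q^{1/2}\big(|h|_s+(\Lambda^s+\sqrt n)|h|_0\big).
\]
So it suffices to estimate $\int_0^T\!\!\int|f|_0^2Q\,dx\,dt$. By \eqref{strips}, $\int_0^T\!\!\int Q\,dx\,dt\le C\ell\|g\|_{X_n}^2$. This gives the first bound.

For the second bound, $Q$ is the squared norm of $V(t,x)=(\tW g,\tW(v)g(v'))$ in a Hilbert space that does not depend on $x$. Divide $\R$ into intervals $I$ of length $t^{1+\gamma}$. Then $\sup_IQ\le C|I|^{-1}\int_I(|V|^2+|DV|^2)\,dx$, and \eqref{sob} gives
\[
\int|f|_0^2Q\,dx\le C\|f\|_{X_0}^2\int(|V|^2+|DV|^2)\,dx .
\]
The function $D\tW$ is bounded, its $v$-derivative is $O(\Lambda)$, and it is supported where the window of width $16\ell$ equals $1$. By \eqref{strips} and the first inequality of \eqref{mult}, which also holds for $D\tW$, we get $\int_0^T\!\!\int|DV|^2dx\,dt\le C\ell\|g\|_{X_n^1}^2$.
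\end{proof}

\subsection{A Leibniz formula with Gevrey weights}
Let $A_+=\frac v2-\partial_v$. We use the commuting operators
\[
A=t^\gamma A_+,\qquad Z=\frac D{\gamma+2}-A .
\]
Put $\kappa=1+\nu-\sigma$ and $d=\min\{\sigma-1,\nu-\frac12\}\ge0$. In each case of \eqref{indices},
\begin{equation}\label{rel}
\tfrac12<\nu\le\sigma,\qquad0<\kappa\le1,\qquad1\le2s\nu=1+\sigma-\nu\le2,\qquad c_*:=d\log2+1-\kappa>0 .
\end{equation}
The last inequality is the only one that would fail for $s=\frac12$, $\sigma=1$. Fix $\delta=\frac18\min\{1,c_*\}$, and let $\varrho\in(0,\frac14]$ be a parameter to be chosen later. For $\alpha=(q,k)$ and $m=|\alpha|=q+k$, define
\[
\omega_\alpha=\delta^q\varrho^me^{m^\kappa}m^{-\sigma q-\nu k},\qquad u^{[\alpha]}=\omega_\alpha Z^qA^ku ,
\]
with the convention $0^0=1$.

\begin{lemma}\label{leib}
For smooth functions $f,g$ that decrease rapidly in $v$ with all their derivatives,
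\[
\Gamma(f,g)^{[\alpha]}=\sum_{|\alpha'|+|\alpha''|=|\alpha|}\Gamma_{\phi_{\alpha,\alpha',\alpha''}}\big(f^{[\alpha']},g^{[\alpha'']}\big),
\]
where the functions $\phi_{\alpha,\alpha',\alpha''}$ do not depend on $\varrho$ and satisfy
\begin{equation}\label{phisum}
\sum_{\alpha:\,|\alpha|=|\alpha'|+|\alpha''|}|\phi_{\alpha,\alpha',\alpha''}|_{[|\alpha''|]}\le C\big(1+\min\{|\alpha'|,|\alpha''|\}\big)^{-\sigma}.
\end{equation}
The expansion can be chosen so that its only term with $\alpha'=0$ is $\Gamma_{\cos^k}(f,g^{[\alpha]})$. It can also be chosen so that its only term with $\alpha''=0$ is $\Gamma_{\sin^k}(f^{[\alpha]},g)$.
\end{lemma}

\begin{proof}
By \eqref{BA},
\begin{align*}
AB_\theta(f,g)&=\sin\theta\,B_\theta(Af,g)+\cos\theta\,B_\theta(f,Ag),\\
ZB_\theta(f,g)&=B_\theta(Zf,g)+B_\theta(f,Zg)+(\sin\theta+\cos\theta-1)AB_\theta(f,g).
\end{align*}
Let $p_{k',k''}=\binom{k'+k''}{k'}^{1/2}\sin^{k'}\theta\cos^{k''}\theta$. Then
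\[
Z^qA^kB_\theta(f,g)=\sum_{\substack{q'+q''+j=q\\k'+k''=k}}\frac{q!}{q'!\,q''!\,j!}\binom k{k'}^{1/2}p_{k',k''}\,(\sin\theta+\cos\theta-1)^jA^jB_\theta(Z^{q'}A^{k'}f,Z^{q''}A^{k''}g).
\]
Using \eqref{BA}, we move $A^j$ onto $f$ if $q'+k'<q''+k''$, and onto $g$ if $q'+k'>q''+k''$. Ties go either always to $f$ or always to $g$, which gives the two expansions in the statement. The factor $(\sin\theta+\cos\theta-1)^j$ becomes $\chi^j$, where $\chi=1-\tan\frac\theta2$ or $\chi=(\sin\theta+\cos\theta-1)/\cos\theta$. In both cases $|\chi|\le\sqrt2$, so $\|\chi^j\|_{C^2}\le C2^j$. The resulting identity also holds at $\theta=0$, and integration against $\beta$ gives an expansion of the required form.

We have $|p_{k',k''}|\le1$ and
\[
p_{k',k''}'=\sqrt{k'(k''+1)}\,p_{k'-1,k''+1}-\sqrt{k''(k'+1)}\,p_{k'+1,k''-1}.
\]
Hence $|p_{k',k''}|_{[k'']}\le C(1+k')$. If $k'>10k''$, then $\binom k{k'}2^{-k'}\le(\frac23)^{k'}4^{k''}\le(\frac45)^{k'}$. Since $\sin^2\theta\le\frac12$, this gives $\|p_{k',k''}\|_{C^2}\le C$. Write $m'=|\alpha'|$, $m''=|\alpha''|$ and $\um=\min\{m',m''\}$. In all cases we obtain
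\begin{equation}\label{pchi}
|p_{k',k''}\chi^j|_{[m'']}\le C(1+\um)2^j .
\end{equation}

Now fix $\alpha'$ and $\alpha''$, not both zero. Consider the terms in which $A^j$ is moved onto $f$, so that $\alpha'=(q',k'+j)$ and $\alpha''=(q'',k'')$. They are indexed by $j$, and $m'-j\le m''$. With $x'=m'/m$ and $x''=m''/m$,
\[
\frac{\omega_\alpha}{\omega_{\alpha'}\omega_{\alpha''}}=(\delta m'^{\,\kappa-1})^j\,e^{m^\kappa-m'^\kappa-m''^\kappa}\,x'^{\,\sigma(q'+j)+\nu k'}x''^{\,\sigma q''+\nu k''}.
\]
The binomial theorem gives $\binom q{q''}x'^{\,q'+j}x''^{\,q''}\le1$ and $\binom k{k'}x'^{\,k'}x''^{\,k''}\le1$. Also $x'^{\,m'}x''^{\,m''}\le2^{-\um}$, and by concavity $m^\kappa-m'^\kappa-m''^\kappa\le-(1-\kappa)\um^\kappa$. Therefore
\[
2^j\frac{\omega_\alpha}{\omega_{\alpha'}\omega_{\alpha''}}\frac{q!}{q'!\,q''!\,j!}\binom k{k'}^{1/2}\le e^{-c_*\um^\kappa}\binom{m'}j(2\delta m'^{\,\kappa-1})^j .
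\]
If $m'\le2m''$, the sum of $\binom{m'}j(2\delta m'^{\,\kappa-1})^j$ over $j$ is at most $e^{2\delta m'^\kappa}\le e^{c_*\um^\kappa/2}$. If $m'>2m''$, only $j>m'/2$ occurs, and the sum is at most $2^{m'}4^{-m'/2}=1$. The terms in which $A^j$ is moved onto $g$ are counted in the same way. By \eqref{pchi}, the left side of \eqref{phisum} is at most $C(1+\um)e^{-c_*\um^\kappa/2}$.
\end{proof}

\section{The local existence and the regularizing effect}\label{S3}

The goal of this section is the following result.

\begin{theorem}[{\bf Local existence}]\label{local}
There are $\eps_*,\eps_1>0$ such that, if $\|g_0\|_\cE\le\eps_*$, then \eqref{eq} has a weak solution on $[0,1]$ that satisfies \eqref{smooth} for $0<t\le1$ and
\[
\|g\|_{X_0^1}+\sup_{0\le t\le1}\|g(t)\|_\cE\le C\|g_0\|_\cE\le\eps_1 .
\]
It is the only weak solution in $X_0$ with $\sup_t\|g\|_{\infty,0}\le\eps_1$. If $f_0\ge0$, then $f\ge0$.
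\end{theorem}

\subsection{Energy estimate for the linearized equation}

\begin{proposition}\label{energy}
Let $u\in X_n$ solve $\cT u+\cK^{(k)}u+\frac ntu=S$. If $n>0$, assume also that $u\in C([0,1];\mathcal S(\R^2))$ and $u(0)=0$. Then, uniformly in $n$ and $k$,
\[
\|u\|_{X_n}\le C\big(\|u(0)\|_\cE+\|S\|_{Y_n}\big).
\]
\end{proposition}

\begin{proof}
We test the equation with $W^2u$. To justify this when $n=0$, let $V$ be the space with norm $\|\cdot\|_s$. Then $Wu\in L^2(0,T;V)$, and $\cT(Wu)\in L^2(0,T;V')$ by Lemma \ref{tri}. Mollification in $x$ and smooth truncation in $v$ commute with $\cT$ and converge strongly in $V$ and $V'$. They reduce the energy identity to the classical one for functions in $L^2(0,T;V)$ with time derivative in $L^2(0,T;V')$.

By Lemma \ref{coer}, for $t\le T$,
\[
\frac1\ell\Big(\|Wu(t)\|^2+\int_0^t\Big(\|Wu\|_s^2+\frac n\tau\|Wu\|^2\Big)d\tau\Big)
\le C\Big(\|u(0)\|_\cE^2+\|S\|_{Y_n}\|u\|_{X_n}+\frac1T\int_0^t[u]_T^2\,d\tau\Big).
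\]
Take the supremum over the windows of horizon $T$. By \eqref{strips} and Gronwall's lemma, the last term can be dropped at the cost of a constant independent of $T$. Hence $\|u\|_{X_n}^2\le C(\|u(0)\|_\cE^2+\|S\|_{Y_n}\|u\|_{X_n})$.
\end{proof}

\subsection{A priori estimates with Gevrey weights}
Let $L\ge1$. For $\alpha=(q,k)$ and $m=q+k$ put
\[
n_\alpha=\begin{cases}m,&k=0,\\Lm^{2s\nu},&k\ge1,\end{cases}\qquad
N_\alpha(u)=\|u^{[\alpha]}\|_{X_{n_\alpha}},\qquad\|u\|_\cG=\sum_\alpha N_\alpha(u).
\]
Note that $n_\alpha\ge m$.

\begin{proposition}\label{gevrey}
One can fix $L$ and $\varrho$ so that the following holds. If $g,f_1,f_2\in C([0,1];\mathcal S(\R^2))$ and $\cT g+\cK g=\Gamma(f_1,f_2)$, then
\[
\|g\|_\cG\le C\|g(0)\|_\cE+C\|f_1\|_\cG\|f_2\|_\cG .
\]
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $L$ and $\varrho$. Each $N_\alpha=N_\alpha(g)$ is finite by \eqref{mult}, since $g^{[\alpha]}=O(t^{\gamma m})$ in $\mathcal S(\R^2)$. From $[v,A_+]=1$ we compute
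\[
t[\cT,Z]=-Z-(\gamma+1)A,\qquad t[\cT,A]=(\gamma+2)Z+(2\gamma+2)A .
\]
Consequently
\[
\cT g^{[\alpha]}+\cK^{(k)}g^{[\alpha]}+\frac{n_\alpha}tg^{[\alpha]}=S_1+S_2+S_3+\Gamma(f_1,f_2)^{[\alpha]},
\]
where, with $r=\delta m^{\nu-\sigma}\le1$,
\begin{gather*}
S_1=\frac{n_\alpha-q+(2\gamma+2)k}t\,g^{[\alpha]},\qquad
S_2=-\frac{(\gamma+1)qr}t\,g^{[q-1,k+1]}+\frac{(\gamma+2)k}{rt}\,g^{[q+1,k-1]},\\
S_3=\cK^{(k)}g^{[\alpha]}-(\cK g)^{[\alpha]}.
\end{gather*}
These three terms are absent for $\alpha=0$.

\emph{The term $S_1$.} It vanishes if $k=0$. Let $k\ge1$, $u=g^{[q,k-1]}$ and $\lambda=m^\nu/(\varrho t^\gamma)\ge\Lambda$. Then $g^{[\alpha]}=aA_+u$ with $0<a\le e/\lambda$, and $WA_+u=A_+(Wu)+(\partial_vW)u$. Split $Wg^{[\alpha]}$ with the spectral projections onto $\cH>\lambda^2$ and $\cH\le\lambda^2$, and use this identity on the second part. We get
\[
\|Wg^{[\alpha]}\|\le C\lambda^{-s}\big(\|Wg^{[\alpha]}\|_s+\|Wu\|_s+\Lambda^s\|\tW u\|\big).
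\]
Since $\lambda^{-s}=\varrho^sm^{-s\nu}t^{1/2}$,
\[
\|S_1\|_{Y_{n_\alpha}}\le C\sqrt{n_\alpha}\,\sup_W\ell^{-1/2}\Big(\int_0^T\|Wg^{[\alpha]}\|^2\frac{dt}t\Big)^{1/2}\le CL^{1/2}\varrho^s(N_\alpha+N_{q,k-1}).
\]

\emph{The term $S_2$.} For $n,n'>0$ we have $\|u/t\|_{Y_n}\le(nn')^{-1/2}\|u\|_{X_{n'}}$. By \eqref{rel},
\[
\frac{qr}{\sqrt{n_\alpha n_{q-1,k+1}}}\le L^{-1/2},\qquad
\frac k{r\sqrt{n_\alpha n_{q+1,k-1}}}\le\begin{cases}\delta^{-1}L^{-1/2}m^{s\nu-3/2},&k=1,\\ \delta^{-1}L^{-1},&k\ge2 .\end{cases}
\]
Thus $\|S_2\|_{Y_{n_\alpha}}\le CL^{-1/2}(N_{q-1,k+1}+N_{q+1,k-1})$, where terms with a negative index are omitted.

\emph{The term $S_3$.} Expand $\Gamma(e_0,g)^{[\alpha]}$ with the first choice in Lemma \ref{leib}, and $\Gamma(g,e_0)^{[\alpha]}$ with the second. Then $S_3$ is the sum of the terms in which $e_0$ carries a nonzero index. Now $e_0^{[\alpha]}=\pm\omega_\alpha t^{\gamma m}\sqrt{m!}\,e_m$ does not depend on $x$. By \eqref{mult} and $\nu>\frac12$,
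\[
\sum_{\alpha\ne0}\|e_0^{[\alpha]}\|_{X^1_{|\alpha|}}\le C\sum_{m\ge1}m^3(e\varrho)^m\le C\varrho .
\]
Fix $\bar m$ and let $\Sigma=\sum_{|\alpha|\le\bar m}N_\alpha$. Lemma \ref{tri}, \eqref{sob} and \eqref{phisum} give $\sum_{|\alpha|\le\bar m}\|S_3\|_{Y_{n_\alpha}}\le C\varrho\Sigma$.

\emph{The nonlinear term.} Since $D=(\gamma+2)(Z+A)$,
\[
\|u^{[\alpha]}\|_{X_m^1}\le C\varrho^{-1}(1+m)^\sigma\big(N_{q,k}(u)+N_{q+1,k}(u)+N_{q,k+1}(u)\big).
\]
We estimate each term of Lemma \ref{leib} by Lemma \ref{tri} and \eqref{sob}, placing the $X^1$ norm on the factor of lower order. The loss $(1+\um)^\sigma$ is absorbed by \eqref{phisum}, so
\[
\sum_\alpha\|\Gamma(f_1,f_2)^{[\alpha]}\|_{Y_{n_\alpha}}\le C\varrho^{-1}\|f_1\|_\cG\|f_2\|_\cG .
\]

Proposition \ref{energy} now yields
\[
\Sigma\le C\|g(0)\|_\cE+C(L^{-1/2}+L^{1/2}\varrho^s)\Sigma+C\varrho^{-1}\|f_1\|_\cG\|f_2\|_\cG .
\]
Choose $L$ large, then $\varrho$ small, and let $\bar m\to\infty$.
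\end{proof}

\subsection{Proof of Theorem \ref{local}}
Let $\eps=\|g_0\|_\cE$.

\emph{From $\cG$ to pointwise bounds.} Suppose that $\|g\|_\cG\le C\eps$. We expand $D^q=(\gamma+2)^q(Z+A)^q$ and use $\nu\le\sigma$, $m^q\le e^mq!$ and $m^k\le e^mk!$. Together with \eqref{sob}, this gives
\[
\|D^qA^kg\|_{X_0}+\sup_t\|D^qA^kg\|_{\infty,0}\le C^{q+k+1}(q!)^\sigma(k!)^\nu\eps .
\]
By \eqref{words}, this implies \eqref{smooth} on $(0,1]$.

\emph{Existence.} First let $g_0\in\mathcal S(\R^2)$. Define $\tilde g_0=0$ and
\begin{equation}\label{picard}
\cT\tilde g_{j+1}+\cK\tilde g_{j+1}=\Gamma(\tilde g_j,\tilde g_j),\qquad\tilde g_{j+1}(0)=g_0 .
\end{equation}
The iterates belong to $C([0,1];\mathcal S(\R^2))$, as recalled in the Appendix. Apply Proposition \ref{gevrey} to them and to their differences. For small $\eps$ they satisfy $\|\tilde g_j\|_\cG\le C\eps$ and form a Cauchy sequence in $\cG$. The limit solves \eqref{eq}.

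For general $g_0$, smooth truncation and mollification give data in $C_c^\infty(\R^2)$ of $\cE$ norm at most $\eps$, which converge to $g_0$ in $L^2_{\rm loc}(\R_x;L^2_v)$. By \eqref{smooth} and the equation, a subsequence of the solutions converges in $\mathcal S(\R_v)$ with all derivatives, locally uniformly on $(0,1]\times\R_x$. The sequence is bounded in $L^\infty_{t,x}L^2_v$. By dominated convergence the limit $g$ is a weak solution with datum $g_0$, and $\|g\|_\cG\le C\eps$ by lower semicontinuity.

\emph{The bound in $\cE$.} We have $|\partial_vu|_0\le|A_+u|_0$. Applying this to $u=Wg$, we find
\[
[g(t)]_t+t^{1+\gamma}[\partial_xg(t)]_t+t^\gamma[\partial_vg(t)]_t\le C\eps .
\]
Let $\Phi(y)=\int g(t,y+bv,v)^2dv$ and $\ell=(t+|b|)t^\gamma$. Then $\Phi'=2\int g\,\partial_xg\,dv$ and $b\Phi'=-2\int g\,\partial_vg\,dv$, the integrals being taken along the line. Hence
\[
\Phi(y)\le\frac1\ell\int_{y-\ell}^{y+\ell}\big(\Phi+t^{1+\gamma}|\Phi'|+t^\gamma|b\Phi'|\big)\le C\eps^2 .
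\]

\emph{Uniqueness.} Let $\tilde g$ be another solution in the stated class. Then $w=\tilde g-g$ solves $\cT w+\cK w=\Gamma(\tilde g,w)+\Gamma(w,g)$ with $w(0)=0$. Proposition \ref{energy} and the two bounds of Lemma \ref{tri} give $\|w\|_{X_0}\le C(\eps_1+\eps)\|w\|_{X_0}$. Thus $w=0$ if $\eps_1$ and $\eps_*$ are small.

\emph{Nonnegativity.} The function $F=e_0+g$ solves $\cT F=\Gamma(F,F)$. Let $h=\max\{-F,0\}$ and $F_+=F+h$. Then $h\in X_0$ and $h\le|g|$, and $h(0)=0$ if $f_0\ge0$. Since $F_+h=0$, only the gain term contributes to $(\Gamma(F_+,F_+),W^2h)$, so this quantity is nonnegative. Testing with $-W^2h$, with the regularization used in Proposition \ref{energy}, we get
\[
\frac12\frac d{dt}\|Wh\|^2+(\cK h,W^2h)\le\big(\Gamma(g+h,h)+\Gamma(h,g),W^2h\big).
\]
The argument for uniqueness now gives $h=0$. \qed

\subsection{Estimates in $L^2$ and in Besov space}

\begin{lemma}\label{L2}
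If $\eps_*$ is small enough and $g_0$ also belongs to $L^2_{x,v}$, the solution of Theorem \ref{local} satisfies \eqref{smooth} on $(0,1]$ with both norms replaced by the $L^2_{x,v}$ norm. If $g_0$ is small in $\Bes$, then
\[
\|g\|_{\mathcal B}:=\|g\|_{\widetilde L^\infty_1\Bes}+\|\cH^{s/2}g\|_{\widetilde L^2_1\Bes}\le C\|g_0\|_{\Bes}.
\]
\end{lemma}

\begin{proof}
Let $\mathring X_n$, $\mathring Y_n$, $\mathring\cG$ be the norms obtained from the single function $W=1$, with $T=\ell=1$. Lemma \ref{coer} and Proposition \ref{energy} hold for them, with $\|\cdot\|$ in place of $[\,\cdot\,]_T$ and $\|\cdot\|_\cE$. The proof of Lemma \ref{tri}, now with $g^\sharp=0$, bounds the $\mathring Y_n$ norm by the original norms of $f$ and the new norms of $g$. The terms $\Gamma_\phi(g^{[\alpha']},e_0^{[\alpha'']})$ in $S_3$ are bounded directly by Lemma \ref{tri0}. Choosing $L$ and $\varrho$ to suit both settings, the proof of Proposition \ref{gevrey} gives
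\[
\|\tilde g_{j+1}\|_{\mathring\cG}\le C\|g_0\|+C\|\tilde g_j\|_\cG\|\tilde g_j\|_{\mathring\cG}
\]
for the iterates \eqref{picard}. Hence $\|\tilde g_j\|_{\mathring\cG}\le C\|g_0\|$.

The second assertion is the local estimate of \cite{CLXX}. We check it for our solution. With $\tau_hu=u(\cdot,\cdot+h,\cdot)$, the characterization of Besov norms by differences reads
\[
\|u\|_{\mathcal B}\approx\|u\|_{\mathring X_0}+\int_0^1\|\tau_hu-u\|_{\mathring X_0}\,h^{-3/2}dh .
\]
By Bernstein's inequality, this norm controls $\sup_t\|u\|_{\infty,0}$ and $(\int_0^1\|u\|_{\infty,s}^2dt)^{1/2}$. We write $(\tau_h-1)\Gamma(u,u)=\Gamma(\tau_hu,\tau_hu-u)+\Gamma(\tau_hu-u,u)$ and use \eqref{LMPX} and the energy estimate. This gives $\|\tilde g_{j+1}\|_{\mathcal B}\le C\|g_0\|_{\Bes}+C\|\tilde g_j\|_{\mathcal B}^2$.

Truncation and mollification of the datum are uniformly bounded on $L^2_{x,v}$ and on $\Bes$. So both estimates pass to the limit.
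\end{proof}

\section{The global existence and the diffusive decay}\label{S4}

Let $a_n=(g,e_n)_{L^2_v}$, $U=(a_0,a_2)^{\mathsf T}$ and $J=(a_1,a_3)^{\mathsf T}$. Let $\Pi$ be the orthogonal projection onto $\mathrm{Span}\{e_0,e_2\}$ and $\Pi^\perp=1-\Pi$. By \eqref{ckl} we have $\Pi\Gamma(g,g)=0$, and the first four Hermite components of \eqref{eq} read
\begin{equation}\label{moments}
\begin{aligned}
&\partial_tU+\mathsf B\,\partial_xJ=0,\\
&\partial_tJ+\mathsf B^{\mathsf T}\partial_xU+\mathsf LJ=\mathsf N-(0,2\partial_xa_4)^{\mathsf T},
\end{aligned}
\end{equation}
where
\[
\mathsf B=\begin{pmatrix}1&0\\ \sqrt2&\sqrt3\end{pmatrix},\qquad
\mathsf L=\begin{pmatrix}\lambda_1&0\\0&\lambda_3\end{pmatrix},\qquad
\mathsf N=\begin{pmatrix}c_{0,1}a_0a_1\\c_{0,3}a_0a_3+c_{2,1}a_2a_1\end{pmatrix}.
\]
What matters is that $\mathsf B$ is invertible, $\mathsf L$ is positive, and $\mathsf N$ is bilinear in $(U,J)$.

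For a solution on $[0,T]$ obtained by successive applications of Theorem \ref{local}, set
\[
M(T)=\sup_{0\le t\le T}\|g(t)\|_\cE+\sup_{1\le t\le T}\sqrt t\,\big(\|\partial_xg(t)\|_{\infty,2}+\|J(t)\|_{L^\infty}\big).
\]

\begin{proposition}\label{apriori}
There are $t_0\ge2$, $0<M_0\le\min\{\eps_*,\eps_1\}$ and $C$ such that $T\ge t_0$ and $M(T)\le M_0$ imply $M(T)\le CM(t_0)$.
\end{proposition}

The proof takes the next two subsections. We write $M=M(T)$ and $u^{(q)}=\partial_x^qu$. Until $t_0$ is fixed, all constants are independent of $t_0$ and $T$. By the remark after \eqref{mult}, the uniqueness in Theorem \ref{local} applies on $[t-1,t]$. Hence
\begin{equation}\label{unif}
\|g^{(q)}(t)\|_{\infty,r}\le C_{q,r}\|g(t-1)\|_\cE\le C_{q,r}M,\qquad1\le t\le T .
\end{equation}

\subsection{Energy estimates at the diffusive scale}
Fix $t_1\in[t_0,T]$ and $y\in\R$. Put $R=\sqrt{t_1}$ and
\[
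\av F=\frac1R\int_\R\frac{F(x)\,dx}{\cosh((x-y)/R)},\qquad\text{so that}\qquad\big|\av{\partial_xF}\big|\le R^{-1}\av{|F|}.
\]

\begin{lemma}\label{diff}
Let $\eta=t_0M(t_0)+t_0^{-1/10}M$. If $t_0$ is large and $M_0$ is small, then at time $t_1$
\[
\av{|U^{(q)}|^2+|g^{(q+1)}|_0^2}\le C\eta^2t_1^{-q},\qquad q=0,1,2 .
\]
\end{lemma}

\begin{proof}
Let $q\le2$ and $t_0\le t\le t_1$. Differentiate \eqref{moments} $q$ times and multiply by $(U^{(q)},J^{(q)})$. The transport terms add up to $\partial_x(U^{(q)}\cdot\mathsf BJ^{(q)})$, so
\[
\frac d{dt}\av{|U^{(q)}|^2+|J^{(q)}|^2}+c\av{|J^{(q)}|^2}\le C\av{R^{-2}|U^{(q)}|^2+|\Pi^\perp g^{(q+1)}|_0^2+|\mathsf N^{(q)}|^2}.
\]
Using \eqref{moments} again, and integrating the term $\mathsf BJ^{(q)}\cdot\mathsf BJ^{(q+2)}$ by parts, we find
\[
\frac d{dt}\av{\mathsf BJ^{(q)}\cdot U^{(q+1)}}+c\av{|U^{(q+1)}|^2}\le C\av{|J^{(q)}|^2+|\Pi^\perp g^{(q+1)}|_0^2+|\mathsf N^{(q)}|^2}.
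\]
Finally, \eqref{eq} and $\Pi\Gamma(g,g)=0$ give
\[
\frac d{dt}\av{|g^{(q+1)}|_0^2}+c\av{|\Pi^\perp g^{(q+1)}|_s^2}\le C\av{R^{-1}|g^{(q+1)}|_{1/2}^2+|\Gamma(g,g)^{(q+1)}|_{-s}^2}.
\]
Choose $K_1>0$ small and then $K_2$ large, and define
\[
E_q=\av{|U^{(q)}|^2+|J^{(q)}|^2+K_1\mathsf BJ^{(q)}\cdot U^{(q+1)}+K_2|g^{(q+1)}|_0^2},\qquad
\cD_q=\av{|J^{(q)}|^2+|g^{(q+1)}|_s^2},
\]
with $\cD_{-1}=0$. Then $E_q\approx\av{|U^{(q)}|^2+|J^{(q)}|^2+|g^{(q+1)}|_0^2}$.

Splitting the spectrum of $\cH$ at $R$ and using \eqref{unif}, we obtain
\[
R^{-1}|g^{(q+1)}|_{1/2}^2\le R^{-1/2}|g^{(q+1)}|_0^2+R^{-8}|g^{(q+1)}|_8^2\le R^{-1/2}|g^{(q+1)}|_0^2+CM^2R^{-8}.
\]
For $q\le2$, the Leibniz rule and \eqref{LMPX} give
\begin{align*}
|\mathsf N^{(q)}|&\le C\big(|U||J^{(q)}|+|U^{(1)}||J^{(q-1)}|+|J||U^{(q)}|\big),\\
|\Gamma(g,g)^{(q+1)}|_{-s}&\le C\big(|g|_s|g^{(q+1)}|_s+|g^{(1)}|_s|g^{(q)}|_s\big),
\end{align*}
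where only the first term of each line is present if $q=0$. We know that $|g|_s\le CM$ and $|J|+|g^{(1)}|_s\le CMt^{-1/2}$. So the nonlinear terms contribute at most $CM^2(\cD_q+t^{-1}\cD_{q-1})$. For $t_0$ large and $M_0$ small we conclude that
\begin{equation}\label{Eq}
\frac d{dt}E_q+c\cD_q\le CR^{-2}E_q+Ct^{-1}\cD_{q-1}+CM^2R^{-8}.
\end{equation}

By \eqref{unif}, $E_q(t_0)\le CM(t_0)^2$. Since $t_1=R^2$, Gronwall's lemma gives $E_0(t_1)+\int_{t_0}^{t_1}\cD_0\,dt\le C\eta^2$. For $q=1,2$ we have $E_q\le C(\cD_{q-1}+\cD_q)$ and $R^{-2}\le1/t$. Thus, for $t_0$ large,
\[
\frac d{dt}(t^qE_q)+\frac c2t^q\cD_q\le Ct^{q-1}\cD_{q-1}+CM^2R^{-4}.
\]
Integrating for $q=1$ and then for $q=2$ yields $t_1^qE_q(t_1)+\int_{t_0}^{t_1}t^q\cD_q\,dt\le C\eta^2$.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[Proof of Proposition \ref{apriori}]
In Lemma \ref{diff}, $t_1$ and $y$ are arbitrary. The Sobolev inequality on $[y-R,y+R]$ therefore gives
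\begin{equation}\label{U}
\|U(t)\|_{L^\infty}+\sqrt t\,\|U^{(1)}(t)\|_{L^\infty}\le C\eta,\qquad t_0\le t\le T .
\end{equation}
The lemma also bounds the norm of $g^{(3)}(t)$ in $L^2([y,y+\sqrt t];L^2_v)$ by $C\eta t^{-3/4}$. By Taylor's formula with step $h=t^{1/6}$,
\[
|g^{(2)}(t,y)|_0\le2h^{-1}\|g^{(1)}(t)\|_{\infty,0}+Ch^{1/2}\eta t^{-3/4}\le C(M+\eta)t^{-2/3}.
\]
We interpolate with \eqref{unif}, using $|u|_3\le|u|_0^{9/10}|u|_{30}^{1/10}$ and $|u|_3^2\le|u|_2|u|_4$. For $t\ge t_0$ this gives
\begin{equation}\label{gain}
\|g^{(2)}\|_{\infty,3}\le C(M+\eta)t^{-3/5}\le C\eta t^{-1/2},\qquad\|g^{(1)}\|_{\infty,3}\le CMt^{-1/4}\le C\eta .
\end{equation}

The remaining components are estimated at fixed $x$. Suppose that
\[
\Pi w=0,\qquad\partial_tw+\cK w=\Gamma(f_1,w)+\Gamma(w,f_2)+S,\qquad|f_1|_3+|f_2|_3\le CM .
\]
For $M_0$ small, the spectral gap of $\cK$ and \eqref{LMPX2} imply
\begin{equation}\label{relax}
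\partial_t|w|_r^2+c|w|_r^2\le C|S|_{r-s}^2,\qquad r=0,2 .
\end{equation}
We use this twice with $r=2$. For $w=\Pi^\perp g$ the source is $S=\Gamma(g,\Pi g)-\Pi^\perp(vg^{(1)})$, and $|S|_{2-s}\le C\eta$ by \eqref{U} and \eqref{gain}. For $w=\Pi^\perp g^{(1)}$ it is
\[
S=\Gamma(g,\Pi g^{(1)})+\Gamma(\Pi g^{(1)},g)-\Pi^\perp(vg^{(2)}),\qquad|S|_{2-s}\le C\eta t^{-1/2}.
\]
Integrating \eqref{relax} from $t_0$ and adding \eqref{U}, we get
\[
\|g(t)\|_{\infty,2}+\sqrt t\,\|g^{(1)}(t)\|_{\infty,2}\le C\eta,\qquad t_0\le t\le T .
\]
By \eqref{moments}, $\partial_t|J|^2+c|J|^2\le C|g^{(1)}|_0^2$, so also $\sqrt t\,|J|\le C\eta$. With \eqref{Eemb} we arrive at
\[
M\le C\big(t_0M(t_0)+t_0^{-1/10}M\big).
\]
It remains to fix $t_0$ large.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Main}]
If $\eps=\|g_0\|_\cE$ is small, finitely many applications of Theorem \ref{local} give a solution on $[0,t_0]$ with $M(t_0)\le C\eps$. As long as $M(T)\le M_0$, the solution extends to $[0,T+1]$, and Proposition \ref{apriori} gives $M(T)\le C\eps\le M_0/2$. The function $M$ is continuous, because $\partial_tg$ and $\partial_t\partial_xg$ are bounded in $\|\cdot\|_{\infty,2}$ locally uniformly in $t>0$. Hence the solution is global and $M(T)\le C\eps$ for all $T$. This proves \eqref{stab} and the bound on $\partial_xg$ in \eqref{decay}. Estimate \eqref{smooth} for $t\ge1$ follows from Theorem \ref{local} on $[t-1,t]$. Uniqueness and nonnegativity follow on successive unit intervals.

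We have $\rho=1+a_0$ and $\rho\Theta=1+a_0+\sqrt2a_2$. Thus $\cM=\mu^{-1/2}(\mu_f-\mu)$ is a smooth function of $U$ near $0$, with values in $\mathcal S(\R_v)$, and it vanishes at $U=0$. Moreover $\Pi\cM=\Pi g$, and $\cK\cM=\Gamma(\cM,\cM)$ because $K(\mu_f,\mu_f)=0$. So $w=g-\cM$ satisfies
\[
\partial_tw+\cK w=\Gamma(g,w)+\Gamma(w,\cM)-v\partial_xg+\cM'(U)\mathsf B\,\partial_xJ .
\]
For $t\ge1$ the last two terms are $O(\eps t^{-1/2})$ in $L^2_v$. Inequality \eqref{relax} with $r=0$ completes the proof of \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Besov}]
By Lemma \ref{L2} on successive intervals, all the norms $\|g^{(q)}(t)\|_r$ are locally bounded for $t>0$. At $t=1$ they are at most $C_{q,r}\|g_0\|$. We may therefore repeat the derivation of \eqref{Eq} for $t\ge1$ with $\av F=\int F\,dx$. The terms containing $R$ disappear, and
\[
\frac d{dt}E_0+c\cD_0\le0,\qquad\frac d{dt}\big((t+t_0)E_1\big)\le C\cD_0 .
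\]
Hence $\|U\|_{L^2}+\sqrt t\,\|U^{(1)}\|_{L^2}\le C\|g_0\|$. For $q=0,1$, \eqref{eq} and \eqref{LMPX} give $\frac d{dt}\|g^{(q)}\|^2+c\|g^{(q)}\|^2\le C\|U^{(q)}\|_{L^2}^2$. Therefore
\[
\|g(t)\|+\sqrt t\,\|\partial_xg(t)\|\le C\|g_0\|,\qquad t\ge1 .
\]
The rate $t^{-1/4}$ follows by interpolation. Lemma \ref{L2} on $[t-1,t]$ gives \eqref{smooth} in $L^2_{x,v}$ for all $t$. Its Besov version follows from $\|u\|_{\Bes}^2\le C\|u\|(\|u\|+\|\partial_xu\|)$. The Chemin-Lerner norms on $[0,1]$ are bounded by Lemma \ref{L2}. On $[1,T]$ we use $\|\Delta_pg(t)\|_s\le C2^{-p}\|g_0\|$.
\end{proof}

\section{Sharpness of the main theorem}\label{S5}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $U_+\ne U_-$ be the values of $U(0,x)$ for $x>0$ and $x<0$. We have proved that $\|J(t)\|_{L^\infty}\le C\eps_0t^{-1/2}$ for all $t>0$. By the first equation in \eqref{moments}, the means of $U(t)$ over $[0,b\sqrt t]$ and $[-b\sqrt t,0]$ differ from $U_+$ and $U_-$ by at most $C\eps_0/b$. For a large fixed $b$, these means are at distance at least $\frac12|U_+-U_-|$. Hence $\|\partial_xU(t)\|_{L^\infty}\ge ct^{-1/2}$.

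(2) Let $0<t_1\le T\le1$, and let $W$ be the window with $y=0$, $b=-t_1$ and $\ell=2T^{1+\gamma}$. Put $h=We_0$ and $g_0=\eps_0h(0)$. Then $\|g_0\|_\cE\le\eps_0$ and $\|g_0\|_{\infty,0}^2\le C\ell/t_1$. Since $\cT h=0$,
\[
(g(t_1),h(t_1))=\eps_0\|h(0)\|^2+\int_0^{t_1}\big(\Gamma(g,g)-\cK g,\tW h\big)\,dt .
\]
The first term is at least $2\eps_0\ell$. By Lemma \ref{tri} and \eqref{mult}, the integral is at most $C\eps_0\ell(t_1/T)^{1/2}$ in absolute value. Fix the ratio $t_1/T$ so small that the right side is at least $\eps_0\ell$. Since $h(t_1)=\psi(x/\ell)e_0$, the left side is at most $4\ell\|g(t_1)\|_{\infty,0}$. Finally, $\ell/t_1\to0$ as $T\to0$.

(3) For an $x$-independent solution, $a_0=0$ and
\[
\dot a_n+\lambda_na_n=\sum_{k+l=n,\ k,l\ge1}c_{k,l}a_ka_l,\qquad a_n(0)=\frac{u^n}{\sqrt{n!}}\quad(n\ge1).
\]
These $c_{k,l}$ are nonnegative, so all $a_n\ge0$. Also $a_2=u^2/\sqrt2$ is constant. For even $n\ge2$,
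\[
c_{n,n}=\binom{2n}n^{1/2}2^{-n}\int\beta\sin^n(2\theta)\,d\theta\ge cn^{-3/4}.
\]
For $j\ge1$ let $b_j$ be the infimum of $a_{2^j}$ on $[1-2^{1-j},1)$. Apply Duhamel's formula for $a_{2^{j+1}}$ on an interval of length $2^{-j}$, and use $\lambda_n\le Cn$. This gives $b_{j+1}\ge c\,4^{-j}b_j^2$, with $c$ independent of $u$. If $b_1=u^2/\sqrt2\ge16/c$, then $b_j\ge4^{j+1}/c$ for all $j$ by induction. So $|g(t)|_0$ is unbounded on $[0,1)$.
\end{proof}

\section{Appendix}

\subsection{Hermite functions}
Let $A_\pm=\frac v2\mp\partial_v$, $e_0=\sqrt\mu$ and $e_n=A_+^ne_0/\sqrt{n!}$. Then
\[
A_+e_n=\sqrt{n+1}\,e_{n+1},\qquad A_-e_n=\sqrt n\,e_{n-1},\qquad\cH e_n=(n+\tfrac12)e_n .
\]
For $r\ge0$ one has $|u|_r\approx\|\langle v\rangle^ru\|_{L^2}+\|u\|_{H^r}$. A product of $p$ factors $A_\pm$ is a weighted shift of the Hermite basis, whose weight on $e_n$ is at most $\sqrt{(n+p)!/n!}$. Since $v=A_++A_-$ and $2\partial_v=A_--A_+$,
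\begin{equation}\label{words}
|v^k\partial_v^lu|_0\le2^{k}|A_+^{k+l}u|_0 .
\end{equation}

\subsection{The Kac collision operator}
The creation operators in the variables $(v',v_*')$ are obtained from those in $(v,v_*)$ by the same rotation as the variables. Also $\int e_0A_+u\,dv_*=0$. Hence
\begin{equation}\label{BA}
B_\theta(A_+f,g)=\sin\theta\,A_+B_\theta(f,g),\qquad B_\theta(f,A_+g)=\cos\theta\,A_+B_\theta(f,g).
\end{equation}
As $B_\theta(e_0,e_0)=e_0$, it follows that
\begin{equation}\label{Bkl}
B_\theta(e_k,e_l)=\binom{k+l}k^{1/2}\sin^k\theta\cos^l\theta\;e_{k+l}.
\end{equation}
This gives the formula $\Gamma(e_k,e_l)=c_{k,l}e_{k+l}$ of \cite{LMPX3,LMPX2}, where $c_{k,l}=0$ for odd $k$ and
\begin{equation}\label{ckl}
c_{0,l}=\int\beta(\cos^l\theta-1)\,d\theta,\qquad c_{k,l}=\binom{k+l}k^{1/2}\int\beta\sin^k\theta\cos^l\theta\,d\theta\quad(k\ge2\text{ even}).
\end{equation}

We use two published results. By \cite{LMPX1}, $\cK e_n=\lambda_ne_n$ with $\lambda_0=\lambda_2=0$ and $\lambda_n\approx n^s$ for all other $n$. By \cite[Lemma 3.5]{LMPX3},
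\begin{equation}\label{LMPX}
|\Gamma(f,g)|_{-s}\le C|f|_0|g|_s .
\end{equation}
This bound is uniform under angular truncation of $\beta$, because truncation decreases $|c_{k,l}|$ and the sign of $c_{k,l}$ depends only on $k$. This justifies our manipulations of collision integrals for functions of finite energy. By \eqref{Bkl}, $\cH-\frac12$ acts on $\Gamma$ as a derivation, so
\begin{equation}\label{LMPX2}
|\Gamma(f,g)|_{r-s}\le C_r|f|_r|g|_{r+s},\qquad r=0,2,4,\dots
\end{equation}

\subsection{Weak solutions and the linear inhomogeneous equation}
A second order Taylor expansion in $\theta$ of the rotated function $h(v)e_0(v_*)$ gives $|(\Gamma(f,g),h)|\le C|f|_0|g|_0|h|_2$. So \eqref{eq}, with its initial condition, makes sense for $g\in L^\infty_{t,x}L^2_v$ when tested against functions that are $C^1$ and compactly supported in time with values in $\mathcal S(\R^2)$. This is what we mean by a weak solution.

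The problem $\cT u+\cK u=S$, with $u(0)\in\mathcal S(\R^2)$ and $S\in C([0,1];\mathcal S(\R^2))$, has a solution in $C^1([0,1];\mathcal S(\R^2))$. Indeed, take the Fourier transform in $x$ and use Galerkin approximations in the Hermite basis. The operator $i\xi v$ is skew-symmetric, and $\cK\ge0$ commutes with $\cH$. Therefore, uniformly in the approximation,
\[
\frac d{dt}|\hat u|_0\le|\hat S|_0,\qquad\frac d{dt}|\hat u|_r\le C_r|\xi||\hat u|_{r-1}+|\hat S|_r\quad(r\ge1).
\]
The derivative $\partial_\xi^j\hat u$ solves the same equation with source $\partial_\xi^j\hat S-ijv\partial_\xi^{j-1}\hat u$. Induction on $r$ and $j$ bounds every Schwartz seminorm, and we pass to the limit.

\end{document}
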